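\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Qpb}{\bar{\Q}_p}
\newcommand{\hdr}{H_{\textup{dR}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ocol}{\OO_{\textup{Col}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Coleman-Gross heights by residues]{Coleman-Gross heights on
elliptic curves by a residue computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

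\begin{abstract}
Balakrishnan and Besser used $p$-adic Arakelov theory to show that the
local Coleman-Gross height on an elliptic curve is a double Coleman
integral. We prove their theorem, for every type of reduction and every
splitting of the Hodge filtration, by adding three residues on the
curve. We then recover the comparison with the $p$-adic sigma function
and the Mazur-Tate height, and the applications to integral and torsion
points.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $E$ be an elliptic curve over $\Qpb$, with an invariant differential
$\omega\ne0$, and let $W\subset\hdr^1(E)$ be a line not containing
$[\omega]$. To $W$ and a branch of the logarithm, Coleman and
Gross~\cite{CG} attach a local height pairing on divisors of degree $0$.
The tangent vectors dual to $\omega$ allow one to pair $(P)-(0)$ with
itself. Call the result $\tau(P)$.

The main theorem of Balakrishnan and Besser \cite[Theorem~4.1]{BB} is
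the formula
\[
  \tau=-2\int\Bigl(\omega\int\eta\Bigr),
\]
where $\eta$ is a form of the second kind whose class spans $W$, and
both $\eta$ and the integrals are suitably normalized. It leads to a
place by place comparison of the Coleman-Gross height with the height
defined by the sigma function of Mazur and Tate~\cite{MT,MST}. Equality
of the global heights goes back to Coleman~\cite{Col91}.

The proof in~\cite{BB} starts from the canonical log function on the
line bundle $\OO(\Delta)$ over the square of the curve, constructed
in~\cite{Bes05}. It restricts this function to the diagonal, identifies
the restriction with a log function on the tangent bundle, and recovers
$\tau$ from its curvature by means of the $p$-adic $\bar\partial$
operator. The extension to hyperelliptic curves~\cite{BBM} and the
general comparison of heights in~\cite{BMS} also use log functions and
curvature. Another route passes through the Green functions of Colmez on
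the Jacobian~\cite{Colmez}. It is followed in genus $2$ by
Bianchi~\cite{Bia}, who notes that it could be adapted to elliptic
curves, and by Bianchi, Kaya and M\"uller~\cite{BKM}.

Our proof needs neither theory. Let $\zeta$ be the odd Coleman primitive
of $\eta$. We show that the form which Coleman and Gross attach to
$(P)-(0)$ is
\[
  \bigl(\zeta(X-P)-\zeta(X)\bigr)\,\omega .
\]
The condition characterizing their form turns out to be
$\zeta(P)+\zeta(-P)-\Res_0(\zeta^2\omega)=0$, and this holds because
$\zeta$ is odd. One integration then gives the theorem, together with a
formula for the whole local pairing. The $p$-adic inputs are the formal
properties of Coleman integration and the usual description by residues
of the map $\Psi$ that defines the pairing. Remark~\ref{direct} shows how
to dispense with the second. No result of~\cite{BB} is used.

The displayed form is the classical one from the theory of the
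Weierstrass zeta function. In the $p$-adic setting, the idea of
expressing integrals of the third kind and heights through translates of
the logarithm of a theta function is in~\cite[Chapter~II]{Colmez}; see
also \cite[Theorem~1.1]{Bia}. Our contribution is the direct
verification that this form has the Coleman-Gross normalization, and the
short proof that results.

Section~\ref{sec:cg} contains definitions and Section~\ref{sec:main} the
proof. The last two sections derive the consequences found in~\cite{BB}.

\section{The Coleman-Gross height for divisors with common support}
\label{sec:cg}

In this section and the next we work over $\Qpb$, with a fixed branch
$\log$ of the logarithm. Nothing is assumed about the reduction of $E$.
Choose an equation
\begin{equation}\label{weier}
  y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\end{equation}
with $\omega=dx/(2y+a_1x+a_3)$, and put $t=-x/y$. At the origin we have
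$x=t^{-2}+\cdots$ and $\omega=(1+\cdots)\,dt$. We write $\partial$ for
the derivation $d/\omega$ and $X$ for a variable point of $E$.

We use Coleman integration in the form given to it by
Vologodsky~\cite{Vol}; see \cite[Section~2]{Bes05}. For each nonempty
Zariski open $U\subset E$ it provides an algebra
$\ocol(U)\supset\OO(U)$ of locally analytic functions, with the
following properties.
\begin{itemize}
\item For $F\in\ocol(U)$, the form $F\omega$ has a primitive in
  $\ocol(U)$, unique up to a constant.
\item Coleman functions pull back along morphisms, compatibly with $d$.
\item If $f\in\OO(U)^\times$, then $\log f\in\ocol(U)$.
\end{itemize}
It follows from the first two that a Coleman function on $U-\{Q\}$
extends over $Q$ as soon as its differential extends to a Coleman form
on $U$. In particular, a primitive of a form of the second kind is
meromorphic near each point $Q$, since the polar part of the form at $Q$
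is that of the differential of a rational function.

A form is of the \emph{third kind} if it has at most simple poles, with
integer residues. Coleman and Gross define a homomorphism $\Psi$ from
these forms to $\hdr^1(E)$, which is the identity on holomorphic forms
and kills the forms $df/f$. It is determined by the formula
\begin{equation}\label{psi}
  [\mu]\cup\Psi(\theta)=\sum_{Q\in E}\Res_Q(F\theta),
\end{equation}
where $\mu$ is any form of the second kind and $F$ is a Coleman
primitive of $\mu$. The poles of $\mu$ and $\theta$ are allowed to meet.
See \cite[Section~3]{Bes05} for arbitrary reduction, and
\cite[Section~2]{BB12}, where this serves as the working definition of
$\Psi$. Our sign convention for the cup product is that the right hand
side of~\eqref{psi} equals $[\mu]\cup[\theta]$ when $\theta$ is of the
second kind.

For a divisor $D$ of degree $0$, let $\omega_D$ be the unique form of
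the third kind with residue divisor $D$ and with $\Psi(\omega_D)\in W$.
It is additive in $D$, and $\omega_{\dv f}=df/f$. Let $G_D$ be a Coleman
primitive of $\omega_D$. The local pairing of two divisors $D_1,D_2$
with disjoint support is the value of $G_{D_1}$ on $D_2$.

Common support is treated as in~\cite{Gross,BB}. Call a local parameter
$z$ at $Q$ \emph{normalized} if $(\partial z)(Q)=1$. If $H$ is a Coleman
function such that $H-r\log z$ extends over $Q$ for some constant $r$,
its \emph{constant term} at $Q$ is
\[
  H[Q]=(H-r\log z)(Q).
\]
This does not depend on $z$, because the ratio of two normalized
parameters is $1$ at $Q$. It applies to $H=G_D$ with $r=\ord_QD$, since
$\omega_D-r\,dz/z$ is regular at $Q$.

\begin{definition}\label{pairing}
For divisors $D_1$ and $D_2=\sum_j n_j(Q_j)$ of degree $0$, and for a
point $P\ne0$, put
\[
  \pair{D_1,D_2}=\sum_j n_j\,G_{D_1}[Q_j],\qquad
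  \tau(P)=\pair{(P)-(0),(P)-(0)} .
\]
\end{definition}

These are the pairing (before a trace to $\Qp$ is applied) and the
function $\tau$ of~\cite{BB}. There the primitive $G_D$ is rewritten in
terms of a Green function of two variables, by
\cite[Theorem~7.3]{Bes05}. We keep the original description.

For a rational function $f\neq0$ let $f[Q]=(f/z^{\ord_Qf})(Q)$ denote
its leading coefficient in a normalized parameter, and extend this
multiplicatively to divisors. We may take $G_{\dv f}=\log f$, and so
\begin{equation}\label{principal}
  \pair{\dv f,D}=\log\bigl(f[D]\bigr).
\end{equation}

\section{The local height as a double Coleman integral}
\label{sec:main}

The classes of $\omega$ and $x\omega$ are a basis of $\hdr^1(E)$, and
$[x\omega]\cup[\omega]=-1$. So there is exactly one form $\eta$, with a
double pole at $0$ and no other pole, such that $[\eta]\in W$ and
$[\eta]\cup[\omega]=1$. It has the shape
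\[
  \eta=-(x+c_W)\,\omega,\qquad c_W\in\Qpb .
\]
Both $\omega$ and $\eta$ change sign under $[-1]$. We first fix the
constants of integration.

\begin{lemma}\label{normal}
On $E-\{0\}$ the form $\eta$ has a unique odd Coleman primitive $\zeta$,
and $\zeta-1/t$ extends over $0$. The form $\zeta\omega$ has a unique
Coleman primitive $\lambda$ such that $\lambda-\log t$ extends over $0$
and vanishes there. Among all Coleman integrals $\int(\omega\int\eta)$,
the function $\lambda$ is the only one that is even and has constant
term $0$ at $0$.
\end{lemma}

\begin{proof}
If $F$ is a primitive of $\eta$, then $F(X)+F(-X)$ is constant, and
subtracting half of this constant from $F$ gives $\zeta$. As $\eta$ has
no residue, $\eta-d(1/t)$ is regular at $0$, so $\zeta-1/t$ extends.
Hence so does
\[
  \zeta\omega-\frac{dt}{t}
  =\Bigl(\zeta-\frac1t\Bigr)\omega+\frac{\omega-dt}{t},
\]
and this gives $\lambda$. Since $\zeta\omega$ is invariant under $[-1]$,
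the difference $\lambda(-X)-\lambda(X)$ is constant. Letting $X\to0$
shows that the constant is $\log(-1)=0$. The other double integrals are
$\lambda+a\int_0^X\omega+b$ with $a,b$ constant. Since $\int_0^X\omega$
is odd and nonzero, evenness forces $a=0$, and the constant term is
then~$b$.
\end{proof}

From now on we set $\lambda(0)=0$. Since $t(X-P)$ is a normalized
parameter at $P$, this convention gives, for all $P$ and $Q$,
\begin{equation}\label{const}
  \text{the constant term of $\lambda(X-P)$ at $X=Q$ is $\lambda(Q-P)$.}
\end{equation}

\begin{theorem}\label{main}
For all divisors $D_1=\sum_i m_i(P_i)$ and $D_2=\sum_j n_j(Q_j)$ of
degree $0$,
\begin{equation}\label{formula}
  \pair{D_1,D_2}=\sum_{i,j}m_in_j\,\lambda(Q_j-P_i).
\end{equation}
In particular $\tau=-2\lambda$. Thus $\tau$ is the unique Coleman
integral $-2\int(\omega\int\eta)$ that is even and has constant term $0$
at the origin.
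\end{theorem}

\begin{proof}
Fix $P\ne0$, let $T_P$ be the translation $X\mapsto X-P$, and put
\[
  \theta_P=d\bigl(\lambda(X-P)-\lambda(X)\bigr)
          =\bigl(\zeta(X-P)-\zeta(X)\bigr)\,\omega .
\]
Translations act trivially on $\hdr^1(E)$, so $T_P^*\eta-\eta=df$ for a
rational function $f$. By uniqueness of primitives,
$\zeta(X-P)-\zeta(X)$ differs from $f$ by a constant. Hence $\theta_P$
is an algebraic form. By Lemma~\ref{normal} it is of the third kind,
with residue divisor $(P)-(0)$.

Now apply~\eqref{psi} with $\mu=\eta$ and $F=\zeta$. We have
\[
  \zeta\theta_P=\zeta(X)\zeta(X-P)\,\omega-\zeta(X)^2\omega .
\]
The first term has at most simple poles, at $P$ and at $0$, with
residues $\zeta(P)$ and $\zeta(-P)$. The second has its only pole at
$0$, where its residue vanishes because $\zeta^2\omega$ changes sign
under $[-1]$. Therefore
\[
  [\eta]\cup\Psi(\theta_P)=\zeta(P)+\zeta(-P)=0 .
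\]
The cup product is a nondegenerate alternating form on a plane, so
$\Psi(\theta_P)$ is a multiple of $[\eta]$ and lies in $W$. This proves
that $\theta_P=\omega_{(P)-(0)}$.

By additivity, and since $\sum_i m_i=0$, we may take
$G_{D_1}(X)=\sum_i m_i\lambda(X-P_i)$. Now~\eqref{const}
gives~\eqref{formula}. For $D_1=D_2=(P)-(0)$ we obtain
\[
  \tau(P)=\lambda(0)-\lambda(P)-\lambda(-P)+\lambda(0)=-2\lambda(P),
\]
and the last assertion follows from Lemma~\ref{normal}.
\end{proof}

\begin{corollary}
For all nonzero points $P$ and $Q$,
\begin{equation}\label{parallel}
  \lambda(Q+P)+\lambda(Q-P)-2\lambda(P)-2\lambda(Q)
  =\log\bigl((x-x(P))[Q]\bigr).
\end{equation}
\end{corollary}

\begin{proof}
The function $f=x-x(P)$ has divisor $(P)+(-P)-2(0)$, and $f[0]=1$.
Compute $\pair{\dv f,(Q)-(0)}$ by~\eqref{formula} and
by~\eqref{principal}.
\end{proof}

\begin{remark}\label{direct}
Formula~\eqref{psi} served only to prove $\Psi(\theta_P)\in W$. This can
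also be read off from the construction of $\Psi$ in~\cite{CG}, as the
logarithm of the universal vector extension, by differentiating in a
family as in \cite[Section~3]{Bes05}. That construction commutes with
automorphisms of the curve. It makes $\Psi$ locally analytic along an
algebraic family of forms of the third kind, with derivative the class
of the derivative of the family; this is how the Lie algebra is
identified with $\hdr^1(E)$ \cite[Appendix~A]{Bes05}.

Take $a_1=a_3=0$, so that $t$ is odd. Then
\[
  \theta_P+\zeta(P)\omega=\frac{y+y(P)}{x-x(P)}\,\omega ,
\]
because both sides are of the third kind with residue divisor $(P)-(0)$
and equal $(-1/t+O(t))\omega$ near $0$. The right hand side is an
algebraic family. So $\Psi(\theta_P)$ is locally analytic in $P\ne0$,
with derivative $[\partial_P\theta_P]=-[T_P^*\eta]=-[\eta]\in W$. It is
also additive in $P$, since $\theta_{P+Q}=\theta_P+T_P^*\theta_Q$, where
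$\theta_0=0$. Hence $P\mapsto\Psi(\theta_P)\bmod W$ is a locally
constant homomorphism to a torsion free group. It vanishes because
$E(L)$ is compact for every field of definition $L$ finite over $\Qp$.
\end{remark}

\section{The sigma function and the Mazur-Tate height}
\label{sec:sigma}

Suppose that~\eqref{weier} is a minimal equation over the integers
$\OO_L$ of a finite extension $L$ of $\Qp$, with ordinary reduction
(good or multiplicative). The sigma function of Mazur and Tate is an odd
function $\sigma\in t+t^2\OO_L[[t]]$ on the residue disc of $0$ which
satisfies
\begin{equation}\label{sigma}
  \partial^2\log\sigma=-(x+c),\qquad
  \frac{\sigma(Q+P)\,\sigma(Q-P)}{\sigma(P)^2\sigma(Q)^2}=x(P)-x(Q);
\end{equation}
see \cite[Section~3]{MT} and \cite[Theorem~1.3]{MST}. Here
$12c=b_2-E_2(E,\omega)$ and $b_2=a_1^2+4a_2$. For $p=2$ only $\sigma^2$
is defined, and $\log\sigma$ stands for $\frac12\log\sigma^2$.

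If $u$ spans the unit root subspace, a formula of Katz
\cite[(A2.4.1)]{Katz} states that
\[
  E_2(E,\omega)\,\bigl([\omega]\cup u\bigr)=[(12x+b_2)\omega]\cup u
\]
(see \cite[Section~1.1]{BKM} for the multiplicative case). Equivalently
$[(x+c)\omega]\cup u=0$, so the unit root subspace is the line $W$ with
$c_W=c$. These facts are used in the same way in~\cite{BB}.

\begin{corollary}\label{sigmacor}
If $W$ is the unit root subspace, then $\tau=-2\log\sigma$ on the
punctured residue disc of $0$.
\end{corollary}

\begin{proof}
The function $\delta=\lambda-\log\sigma$, extended by $\delta(0)=0$, is
locally analytic and even on the disc. Since
$\partial^2\lambda=-(x+c)$, we have $\partial^2\delta=0$. Thus
$\partial\delta$ is odd and locally constant, so it vanishes near $0$,
and so does $\delta$.

By~\eqref{parallel} and~\eqref{sigma} we have
$\delta(Q+P)+\delta(Q-P)=2\delta(P)+2\delta(Q)$ when $P$, $Q$ and
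$Q\pm P$ are nonzero, and then in general by continuity. Hence
$\delta(nP)=n^2\delta(P)$ for $n\ge1$. As $p^kP\to0$, we get
$\delta(P)=0$ for every $P$ in the disc.
\end{proof}

Now let $E$ be defined over $\Q$, with any reduction at $p$, and
let~\eqref{weier} be a global minimal equation. Let $W$ be defined over
$\Qp$. Take the branch with $\log p=0$, and the idele class character
$\ell$ with $\ell_p=\log$ and $\ell_q=-\log(q)\ord_q$ for $q\ne p$. For
$\Q$-rational divisors of degree $0$ with disjoint support, the global
pairing of~\cite{CG} is
\begin{equation}\label{global}
  h(D_1,D_2)=\pair{D_1,D_2}-\sum_{q\ne p}(\DD_1\cdot\DD_2)_q\,\log q .
\end{equation}
Here $\DD_1,\DD_2$ are extensions of $D_1,D_2$ to the minimal regular
model $\EE$, one of which is orthogonal to all components of fibers. The
pairing depends only on divisor classes. We write $h(P)$ for the pairing
of the class of $(P)-(0)$ with itself, a quadratic form on $E(\Q)$.

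\begin{corollary}\label{globalcor}
Let $P=(a/d^2,b/d^3)\in E(\Q)$, with $a,b,d\in\Z$ and $\gcd(ab,d)=1$,
have nonsingular reduction at every prime. Then
\[
  h(P)=\tau(P)+2\log d .
\]
If $E$ is ordinary at $p$ and $W$ is the unit root subspace, then $h$ is
the Mazur-Tate height attached to $\ell$.
\end{corollary}

\begin{proof}
Put $D=(P)-(0)$ and choose $f\in\Q(E)$ with a simple pole at $P$ and a
simple zero at $0$. Then $D'=D+\dv f$ is disjoint from $D$, and
$\pair{D',D}=\tau(P)+\log(f[D])$ by~\eqref{principal}.

The sections $\bar P$ and $\bar 0$ lie in the smooth locus of the
Weierstrass model, which is open in $\EE$ and has irreducible fibers. So
$\DD=\bar P-\bar0$ is orthogonal to all components of fibers. The two
sections meet above $q$ only if $q\mid d$, and then with multiplicity
$\ord_qt(P)$. Thus $(\bar P\cdot\bar 0)_q=\ord_qd$ for all $q$.

Let $Q$ be $P$ or $0$, and let $z$ be a local equation of $\bar Q$ above
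$q$. Both $dz$ and $\omega$ generate the relative differentials there,
so $(\partial z)(Q)$ is a $q$-adic unit. Consequently
\[
  \bigl((\dv_{\EE}f-\ord_Q(f)\,\bar Q)\cdot\bar Q\bigr)_q=\ord_q f[Q].
\]
For $\DD'=\DD+\dv_{\EE}f$ this gives
\[
  (\DD'\cdot\DD)_q=(\ord_qf[P]-\ord_qd)-(\ord_qf[0]+\ord_qd)
  =\ord_q\bigl(f[D]/d^2\bigr).
\]
The sum over $q$ in~\eqref{global} is therefore $\log(f[D]/d^2)$, and
$h(P)=h(D',D)=\tau(P)+2\log d$.

In the ordinary case, suppose also that $P$ reduces to $0$ modulo $p$.
Corollary~\ref{sigmacor} gives $h(P)=-2\log(\sigma(P)/d)$. This is the
Mazur-Tate pairing of $P$ with itself. (The height in
\cite[(1.1)]{MST} is $-\frac12$ times the pairing, for the character
$\ell/p$.) These points form, with $0$, a subgroup of finite index in
$E(\Q)$, so the two quadratic forms agree on $E(\Q)$.
\end{proof}

\section{Application to integral points and torsion points}
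\label{sec:appl}

Let $W$ be spanned by $[x\omega]$ and put $I=-\lambda$. Thus
$I=\int(\omega\int x\omega)$, where the inner integral is odd and the
outer one has constant term $0$ at the origin. The first statement below
is the theorem of Kim~\cite{Kim,BKK}, in the stronger form and by the
deduction given in \cite[Section~5]{BB}. The second is
\cite[Proposition~6.1]{BB}.

\begin{corollary}
Let $E/\Q$ have rank $1$ and let~\eqref{weier} be minimal. The ratio
$I(P)/(\int_0^P\omega)^2$ takes the same value at all integral points
$P$ of infinite order with everywhere nonsingular reduction.
\end{corollary}

\begin{proof}
At such points $2I(P)=h(P)$, by Theorem~\ref{main} and
Corollary~\ref{globalcor}. Both $h(P)$ and $(\int_0^P\omega)^2$ are
quadratic forms on a group of rank $1$, and the latter vanishes only at
torsion points.
\end{proof}

\begin{corollary}
Let $R=(A,B)$ be a point of $E$ over $\Qpb$. Then
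\[
  I(R)=
  \begin{cases}
    \frac14\log(3A^2+2a_2A+a_4-a_1B)&\text{if $R$ has order $2$,}\\[2pt]
    \frac13\log(2B+a_1A+a_3)&\text{if $R$ has order $3$.}
  \end{cases}
\]
\end{corollary}

\begin{proof}
Taking $P=Q=R$ in~\eqref{parallel} gives
$4I(R)-I(2R)=\log((x-A)[R])$. We have $\partial x=2y+a_1x+a_3$ and
$\partial y=3x^2+2a_2x+a_4-a_1y$. If $R$ has order $3$, then
$I(2R)=I(R)$ and $(x-A)[R]=(\partial x)(R)$. If $R$ has order $2$, then
$I(2R)=0$ and $x-A$ has a double zero at $R$, so
$(x-A)[R]=\frac12(\partial^2x)(R)=(\partial y)(R)$.
\end{proof}

\end{document}
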